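\documentclass{article}

\usepackage{hyperref}
\usepackage[totalheight=21 true cm, totalwidth=15.2 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\PROALG}{\operatorname{PROALG}}
\newcommand{\FREE}{\operatorname{FREE}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathbb{I}}
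\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\kb}{\overline{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\de}{\delta}

\title{The Elementary Theory of Free Proalgebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first order theory, in the sense of Pillay and Wibmer, of free proalgebraic groups of infinite rank over a perfect field $k$. It reduces effectively to the theory of $k$, and it is the limit of the theories in finite rank. For algebraically closed $k$ it is decidable and $\omega$-stable. In characteristic zero a model is saturated exactly when its field is saturated and its group is free of rank $|k|$. It follows that the tensor category of linear differential equations over $\C(x)$ has a decidable theory and is an ultraproduct of categories of mod $p$ Galois representations. We also show that the theory of a differential field determines the theory of its absolute differential Galois group, and that tameness does not pass back from the group to the field.
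\end{abstract}

\section*{Introduction}

Cherlin, van den Dries and Macintyre encoded profinite groups as many-sorted structures in order to analyze pseudo algebraically closed fields (\cite{CDM}). A central example is the free profinite group of infinite rank. Its theory is axiomatized by the solvability of finite embedding problems, it is decidable and $\omega$-stable, and its saturated models are free. Stability holds more generally for profinite groups with the embedding property (\cite{Cha}).

Pillay and Wibmer found an encoding for proalgebraic groups (\cite{PW}). A model of their theory $\PROALG$ is the tensor category of representations of a proalgebraic group $G$, together with its fibre functor and base field. So $G$ has a complete theory $\Th(G)$, which they computed for diagonalizable groups. They asked how much of the profinite theory carries over, their motivating examples being the free proalgebraic groups of \cite{Wib20} and absolute differential Galois groups. We answer this question for free groups. Write $\Gamma_k(X)$ for the free proalgebraic group on a set $X$ over a field $k$. Our main results are the following.
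\begin{itemize}
\item From any sentence $\varphi$ one can compute a sentence $\varphi^*$ about fields and an integer $r_0$ such that, for all perfect fields $k$ and all sets $X$ with at least $r_0$ elements, $\varphi$ holds for $\Gamma_k(X)$ if and only if $\varphi^*$ holds in $k$ (Theorem~\ref{theo: main}).
\item For $k$ perfect and $X$ infinite, types are determined by the images of representations (Theorem~\ref{theo: types}), and $\Th(\Gamma_k(X))$ is stable in the same cardinals as $\Th(k)$ (Theorem~\ref{theo: stable}). For algebraically closed $k$ the theory is decidable and $\omega$-stable.
\item In characteristic zero, the saturated models of these theories are exactly the free groups of rank $|k|$ over saturated fields $k$ (Theorem~\ref{theo: saturated}).
\end{itemize}

The profinite axioms cannot simply be copied. A formula sees only the equations of bounded degree satisfied by a representation, so it cannot say that a character is surjective. In fact, the embedding property for proalgebraic groups is not elementary and does not imply $\omega$-stability (Remark~\ref{rem: embedding property}). Our theory $\FREE$ asks instead that embedding problems be solvable up to any prescribed degree. Each of its axioms holds in free groups of large finite rank, with a bound independent of the field, and this uniformity allows us to compare different characteristics.

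By the solution of Matzat's conjecture (\cite{BHHW}, \cite{FW}), the absolute differential Galois group of $\C(x)$ is free. We deduce that there is an algorithm deciding all first order statements about the tensor category of linear differential equations over $\C(x)$. Such a statement is true if and only if, for almost all primes $p$, it is true of the representations of the absolute Galois group of $\Fp(t)$ over $\Fp$. Using stability, we strengthen this to an equivalence between the first category and an ultraproduct of the others (Corollaries~\ref{cor: transfer} and~\ref{cor: equivalence}).

Pillay and Wibmer also suggested that a differential field $K$ interprets some reduct of the structure of its absolute differential Galois group $G_K$. For algebraically closed constants, we show that every sentence about $G_K$, in the full language, is equivalent to a sentence about $K$ (Theorem~\ref{theo: translation}). One consequence is that Matzat's conjecture extends to ultraproducts of function fields (Corollary~\ref{cor: nonstandard}). However, the analogy with pseudo algebraically closed fields has a limit. The $\omega$-free ones are $\mathrm{NSOP}_1$ (\cite{CR}), whereas $K$ has the strict order property as soon as $G_K$ is disconnected (Theorem~\ref{theo: dividing lines}).

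\medskip

Several ideas used here come from earlier work. The back-and-forth argument follows the profinite model of \cite{CDM} and \cite{Cha}. The definability of the equations of bounded degree is a variant of \cite[Section 4]{PW}. Wibmer characterized free proalgebraic groups by a group theoretic notion of saturation (\cite{Wib20}); Theorem~\ref{theo: saturated} concerns saturation in the model theoretic sense. Bell and Wibmer recently proved a Gasch\"utz lemma for algebraic groups over algebraically closed fields of characteristic zero (\cite{BW}). We need only an approximate version, but uniformly in all fields, and we prove it directly. Ultraproducts of tensor categories were studied in \cite{Cru} and \cite{Harm}. The work closest to Theorem~\ref{theo: dividing lines} is \cite{PS}, where superstable differential fields are shown to have no proper strongly normal extensions. The second part of that theorem is a differential analog of results on Artin--Schreier extensions in \cite{KSW} and \cite{CKS}.

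\medskip

Section 1 collects the group theory and involves no logic. Section 2 introduces the theory $\FREE$ and relates it to embedding problems. In Section 3 we describe types and prove the main results. Section 4 contains the applications to differential fields.

\section{Images of representations}

In this section we recall free proalgebraic groups and prove two lemmas about images of representations. The first will provide models of our axioms. The second will be used to count types.

\medskip

\noindent{\bf\large Notation and Conventions:}

\medskip

By a \emph{proalgebraic group} over a field $k$ we mean an affine group scheme, and we call it \emph{algebraic} if it is of finite type. Images are scheme-theoretic. A morphism is an \emph{epimorphism} if its image is the whole target. An epimorphism of algebraic groups is surjective on points in the algebraic closure $\kb$. If $k$ is perfect, the reduced closed subgroups of an algebraic group are smooth, and they correspond to the Galois stable closed subgroups of its group of $\kb$-points.

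Let $H$ be a closed subgroup of $\Gl_{n_1}\times\dots\times\Gl_{n_s}$. We write $\I(H)\subseteq k[Z_1,\dots,Z_s]$ for the ideal of polynomials in the matrix entries that vanish on $H$. This ideal determines $H$, and $\I(H)_{\leq d}$ denotes its subspace of elements of degree at most $d$. We say that $H$ is \emph{defined over} a subfield $k_0$ if $\I(H)$ is generated by polynomials over $k_0$. In that case, a field embedding $\sigma\colon k_0\to k'$ yields a group $\sigma H$ over $k'$, whose ideal is generated by the images of these polynomials. This operation is a descent followed by a base change, so it preserves smoothness and commutes with taking images under the projections.

For morphisms $\rho_j\colon G\to\Gl_{n_j}$ we denote the image of $(\rho_1,\dots,\rho_s)$ by $H(\rho_1,\dots,\rho_s)$ and its ideal by $\I(\rho_1,\dots,\rho_s)$. Where convenient, a tuple of matrices is viewed as one block diagonal matrix.

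\subsection{Recollection}

The \emph{free proalgebraic group} $\Gamma=\Gamma_k(X)$ of \cite{Wib20} comes with a map $X\to\Gamma(\kb)$ and has the following universal property. For every algebraic group $H$ over $k$, restriction to $X$ is a bijection between the morphisms $\Gamma\to H$ and the maps $X\to H(\kb)$ that send all but finitely many elements to $1$. We call $|X|$ the \emph{rank}.

It follows that the image of $\rho\colon\Gamma\to\Gl_n$ is the smallest closed subgroup over $k$ that contains $\rho(X)$. If $k$ is perfect, this subgroup is reduced. So $\Gamma$, being the projective limit of such images, is reduced.

Two cases are classical. If $k$ is algebraically closed and $|X|=r$ is finite, then $\Rep(\Gamma)$ is the category of finite dimensional representations of the abstract free group $F_r$. If $k=\Fp$, then $\Gamma$ is the free profinite group on $X$, because $\Gl_n(\Fp)$ is locally finite.

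\subsection{Lifting generators and fibre products}

For $\nu,d\geq 1$ put $D(\nu,d)=(1+\nu+\dots+\nu^d)^2$.

\begin{lemma}\label{lemma: Gaschuetz}
Let $\Omega$ be a field, $B$ a subgroup of $\Gl_\nu(\Omega)$ and $N$ a normal subgroup of $B$. Let $(a_x)_{x\in X}$ be a family in $B/N$, with almost all $a_x=1$ and $|X|\geq D(\nu,d)$. Then there are lifts $b_x\in B$, almost all equal to $1$, such that every polynomial of degree at most $d$ that vanishes on the group generated by the $b_x$ also vanishes on $N$.
\end{lemma}
\begin{proof}
Let $W=\bigoplus_{i=0}^d(\Omega^\nu)^{\otimes i}$ and identify $B$ with its image in $\End(W)$. This algebra has dimension $D=D(\nu,d)$, and every polynomial of degree at most $d$ on $B$ is the restriction of a linear form on $\End(W)$.

Fix distinct $x_1,\dots,x_D\in X$. We choose $b_{x_1},\dots,b_{x_D}$ in turn, writing $E_j$ for the unital subalgebra generated by the first $j$ of them. Whenever possible, we take $b_{x_j}$ outside $E_{j-1}$. The remaining lifts are arbitrary, except that we take $b_x=1$ if $a_x=1$.

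As $\dim E_0=1$, the dimension cannot increase $D$ times. So for some $j$ the entire coset $b_{x_j}N$ lies in $E_{j-1}$. The inverse of $b_{x_j}$ is a polynomial in $b_{x_j}$, and hence $N\subseteq E_{j-1}$. Thus $N$ lies in the linear span of the group generated by the $b_x$.
\end{proof}

\begin{lemma}\label{lemma: fibre product}
Let $G$ be a reduced proalgebraic group over a perfect field $k$. Let $(\rho_i)_{i\in I}$ and $\tau$ be morphisms from $G$ to general linear groups, and write $\rho_J=(\rho_i)_{i\in J}$. Then there is a finite $J_0\subseteq I$ such that
\[
H(\rho_J,\tau)=\big(H(\rho_J)\times_{H(\rho_{J_0})}H(\rho_{J_0},\tau)\big)_{\mathrm{red}}
\]
for every finite $J\supseteq J_0$. In particular, $H(\rho_J,\tau)$ is defined over any perfect subfield over which $H(\rho_J)$ and $H(\rho_{J_0},\tau)$ are defined.
\end{lemma}
\begin{proof}
The closed subgroups $N_J=\{h\mid(1,h)\in H(\rho_J,\tau)(\kb)\}$ decrease as $J$ increases. Choose $J_0$ with $N_{J_0}$ minimal. For $J\supseteq J_0$, the left side of the asserted equality is contained in the right side. On $\kb$-points, both map onto $H(\rho_J)(\kb)$ with kernel $N_J=N_{J_0}$. Since both are reduced, they are equal. The last claim holds because passing to the reduced subscheme commutes with extension of a perfect base field.
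\end{proof}

\section{$\FREE$: Embedding problems as first order axioms}

We now show that the equations of the image of a representation are definable degree by degree, and we use this to write down the theory $\FREE$.

\subsection{The language}

Let $\LL$ be the language of $\PROALG$. We recall what is needed from \cite[Sections 1 and 2]{PW}. A model $\M$ consists of a field $k$, a tannakian category $C(\M)$ over $k$ and a fibre functor $\omega$, which gives a tensor equivalence between $C(\M)$ and $\Rep(G)$ for a proalgebraic group $G=G(\M)$. Every proalgebraic group arises from a model, unique up to isomorphism. We write $G\models\varphi$ if that model satisfies $\varphi$.

Besides the field, there are sorts $B_p$, $X_p$, $B_{p,q}$ and $X_{p,q}$, where $p$ and $q$ are pairs of positive integers. The sort $B_{(m,n)}$ consists of the objects of tensor length $m$ and dimension $n$, and $X_p$ is the disjoint union of the vector spaces $\omega(b)$ with $b\in B_p$. The sort $B_{p,q}$ consists of morphisms, and $X_{p,q}$ is the disjoint union of their graphs. There are symbols for the field and vector space operations, linear independence, the projections $X_p\to B_p$ and $X_{p,q}\to B_{p,q}$, sources and targets, and the tensor product of vectors.

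The objects in the sorts $B_{(1,n)}$ are called \emph{tensor irreducible}. Each nonzero representation of $G$ is isomorphic to exactly one of them, and the trivial one is named by a constant $1$. Each nonzero object is, in exactly one way, a parenthesized tensor product of tensor irreducible objects.

\medskip

By a \emph{frame} we mean an ordered basis $v$ of $\omega(b)$ for a tensor irreducible object $b$. It defines a morphism $\rho_v\colon G\to\Gl_n$, and every morphism $G\to\Gl_n$ arises from a frame. Thus we can quantify over morphisms $G\to\Gl_n$. For a tuple $v=(v_1,\dots,v_s)$ of frames, we abbreviate $H(\rho_{v_1},\dots,\rho_{v_s})$ to $H(v)$ and its ideal to $\I(v)$.

\begin{lemma}\label{lemma: definable}
From $d$ and $n_1,\dots,n_s$ one can compute an $\LL$-formula that expresses $f\in\I(v)$ in all models of $\PROALG$. Here $v$ ranges over tuples of frames of dimensions $n_1,\dots,n_s$, and $f$ ranges over polynomials of degree at most $d$, given by their coefficients.
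\end{lemma}
\begin{proof}
Let $b_j$ be the object of $v_j$, put $n=\sum n_j$, and let $\rho\colon G\to\Gl_n$ be the block diagonal morphism given by $v$. Let $G$ act on $\Mat_n$ by left multiplication through $\rho$, and on $T=\bigoplus_{i=0}^d\Mat_n^{\otimes i}$ diagonally. Let $e=(1,E,E\otimes E,\dots)\in T$, where $E$ is the identity matrix. Then $ge=(1,\rho(g),\rho(g)\otimes\rho(g),\dots)$. So there is a linear form $\ell_f$ on $T$, whose coordinates are coefficients of $f$ or zero, such that $\ell_f(ge)=f(\rho(g))$ for all points $g$ of $G$ in all $k$-algebras.

Therefore $f\in\I(v)$ if and only if $\ell_f$ vanishes on the subrepresentation generated by $e$. Equivalently, there are a tensor irreducible object $u$ of dimension at most $\dim T$ and a morphism $\omega(u)\to T$ whose image contains $e$ and lies in the kernel of $\ell_f$.

In its standard basis, $T$ is a direct sum of $\omega(1)$ and of tensor products of the $\omega(b_j)$, each with the basis obtained by tensoring the frames. The pattern depends only on $d$ and the $n_j$. A morphism $\omega(u)\to T$ is thus a finite tuple of elements of the morphism sorts, and its matrix with respect to a frame of $u$ is definable. So the condition is first order.
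\end{proof}

In particular, being a basis of $\I(v)_{\leq d}$ is a first order property. This gives:

\begin{cor}\label{cor: base change}
If $\M^*$ is an elementary extension of $\M$ with field $k^*$, then the group $H(v)$ computed in $\M^*$ is the base change to $k^*$ of the group $H(v)$ computed in $\M$. \qed
\end{cor}

\subsection{The axioms}

The theory $\FREE$ consists of $\PROALG$ and the following axioms.

\begin{itemize}
\item[(1)] The field $k$ is perfect.
\item[(2)] The group $G$ is reduced. That is, $f^2\in\I(\rho)$ implies $f\in\I(\rho)$, for all $\rho\colon G\to\Gl_n$.
\item[(3)] Approximate lifting, with one axiom for each triple $n,m,d\geq 1$. Let $A\subseteq\Gl_n(\kb)$ and $B\subseteq\Gl_n(\kb)\times\Gl_m(\kb)$ be the zero sets of finite sets $S_A$ and $S_B$ of polynomials over $k$ of degree at most $d$. Suppose that $B$ is a subgroup whose first projection contains $A$, and put $N=B\cap(1\times\Gl_m(\kb))$. Then for every $\rho\colon G\to\Gl_n$ with $S_A\subseteq\I(\rho)$ there is a $\tau\colon G\to\Gl_m$ such that $S_B\subseteq\I(\rho,\tau)$ and every element of $\I(\rho,\tau)_{\leq d}$ vanishes on $N$.
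\end{itemize}

In (3) we may take $S_A$ and $S_B$ to be linearly independent, which bounds their sizes. By effective quantifier elimination for algebraically closed fields, the conditions on $\kb$-points are quantifier free conditions on coefficients. So, by Lemma~\ref{lemma: definable}, $\FREE$ is a recursively axiomatized $\LL$-theory.

\begin{prop}\label{prop: free groups are models}
Let $k$ be a perfect field. Then $\Gamma_k(X)$ satisfies {\rm (1)} and {\rm (2)}. It satisfies {\rm (3)} for $n,m,d$ whenever $|X|\geq D(n+m,d)$. In particular, $\Gamma_k(X)\models\FREE$ if $X$ is infinite.
\end{prop}
\begin{proof}
Only (3) remains to be checked. The elements $a_x=\rho(x)$ lie in $A$, hence in the first projection of $B$, which is $B/N$. Choose lifts $b_x=(a_x,t_x)\in B$ as in Lemma~\ref{lemma: Gaschuetz} and define $\tau$ by $\tau(x)=t_x$. Since $k$ is perfect, $B$ is the group of $\kb$-points of a reduced closed subgroup over $k$. That subgroup contains the $b_x$, so it contains $H(\rho,\tau)$, and $S_B\subseteq\I(\rho,\tau)$. Finally, an element of $\I(\rho,\tau)_{\leq d}$ vanishes on the group generated by the $b_x$, and therefore on $N$.
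\end{proof}

\subsection{Embedding problems}

In an $\omega$-saturated model, approximate solutions yield exact ones.

\begin{prop}\label{prop: embedding problems}
Let $\M$ be an $\omega$-saturated model of $\FREE$. Let $\rho\colon G\to\Gl_n$ be a morphism and let $B$ be a smooth closed subgroup of $\Gl_n\times\Gl_m$ whose first projection is $H(\rho)$. Then $B=H(\rho,\tau)$ for some $\tau\colon G\to\Gl_m$.
\end{prop}
\begin{proof}
Let $S_A$ and $S_B$ be finite generating sets of $\I(\rho)$ and $\I(B)$, and let $N$ be the kernel of $B(\kb)\to\Gl_n(\kb)$. Consider the conditions on $\tau$ stating that $S_B\subseteq\I(\rho,\tau)$ and that, for each $d$, all elements of $\I(\rho,\tau)_{\leq d}$ vanish on $N$. They form a partial type over finitely many parameters, which is finitely satisfiable by axiom (3). Let $\tau$ realize it. Then $H=H(\rho,\tau)$ is a closed subgroup of $B$, and $H(\kb)$ contains $N$ and maps onto $H(\rho)(\kb)$. So $H(\kb)=B(\kb)$. As $B$ is reduced, $H=B$.
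\end{proof}

In other words, in such a model every epimorphism $G\to A$ lifts to an epimorphism $G\to B$ along any epimorphism $B\to A$ of smooth algebraic groups. Some saturation is needed: over $\Fp$ the free profinite group of infinite rank is a model of $\FREE$, and all its algebraic quotients are finite.

\begin{rem}\label{rem: embedding property}
A proalgebraic group $G$ has the \emph{embedding property} if the above lifting is possible whenever $B$ is an algebraic quotient of $G$. Let $G$ be the diagonalizable group over $\C$ with character group $Y=\bigoplus_p(\Z/p\Z)^{(\omega)}$. Every embedding of a subgroup of a finite subgroup $Y'\subseteq Y$ into $Y$ extends to $Y'$, so $G$ has the embedding property.

The group $Y$ is interpretable in the model attached to $G$ (\cite[Lemma 3.1]{PW}), and each term of the chain $Y\supset 2Y\supset 6Y\supset 30Y\supset\cdots$ has infinite index in the previous one. So $\Th(G)$ is not superstable. Moreover, $Y\oplus\mathbb{Q}\equiv Y$ (\cite{EF}), so the diagonalizable group with character group $Y\oplus\mathbb{Q}$ is elementarily equivalent to $G$ (\cite[Cor. 3.4]{PW}). It lacks the embedding property: if $y\in Y$ has order $2$, the embedding $\Z\to Y\oplus\mathbb{Q}$, $1\mapsto(y,1)$, does not extend to $\frac12\Z$.
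\end{rem}

\section{Types}

We first show that in a model of $\FREE$ the type of a tuple of frames is determined by its image. The remaining results of this section are derived from this fact.

\subsection{Types and images}

Let $\M$ be a model of $\PROALG$. Let $v$ be a tuple of frames of pairwise distinct objects $b_1,\dots,b_s$, one of which is $1$, and let $k_0$ be a subfield of $k$. Call a parenthesized tensor product of the $b_j$ a \emph{word}, and equip it with the basis obtained by tensoring the frames. We define $\M\langle k_0,v\rangle$ to consist of
\begin{itemize}
\item the field $k_0$, the words, and the vectors in words with coordinates in $k_0$;
\item the morphisms between words whose matrices have entries in $k_0$;
\item the points in the graphs of these morphisms whose source vectors have coordinates in $k_0$.
\end{itemize}
This set contains the constants and is closed under all function symbols, so it is a substructure of $\M$. Each of its elements is definable over $k_0$ and $v$. Moreover, any given element of $\M$ lies in it after adding finitely many frames of new objects to $v$ and finitely many generators to $k_0$.

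\begin{theo}\label{theo: types}
Let $\M$ and $\M'$ be models of $\FREE$ with fields $k$ and $k'$. Let $v$ be a possibly empty tuple of frames of pairwise distinct objects of $\M$, and let $k_0\subseteq k$ be a subfield over which $H(v)$ is defined. Let $\sigma\colon k_0\to k'$ be a partial elementary map between the fields $k$ and $k'$. If $v'$ is a tuple of frames in $\M'$, of the same dimensions as $v$, such that
\[
H(v')=\sigma H(v),
\]
then $\sigma$ together with $v\mapsto v'$ is a partial elementary map from $\M$ to $\M'$.
\end{theo}
\begin{proof}
By Corollary~\ref{cor: base change} we may assume that $\M$ and $\M'$ are $\omega$-saturated. We may also assume that $k_0$ is finitely generated. Let $b_j$ and $b'_j$ be the objects of $v_j$ and $v'_j$, and let $n_j$ be their dimension.

We first show that the $b'_j$ are pairwise distinct. Isomorphic tensor irreducible objects are equal. So $b_i=b_j$ if and only if $n_i=n_j$ and there is a $\Phi\in\Gl_{n_i}(k)$ such that the entries of $\Phi Z_i-Z_j\Phi$ lie in $\I(v)$. This is a first order statement in the field $k$ about a basis of $\I(v)_{\leq 1}$. Such a basis can be chosen over $k_0$, and $\sigma$ maps it to a basis of $\I(v')_{\leq1}$. As $\sigma$ is elementary, $b_i=b_j$ if and only if $b'_i=b'_j$.

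Similarly, $b_j=1$ means that $n_j=1$ and $Z_j-1\in\I(v)$, so it is equivalent to $b'_j=1$. After appending a frame of $1$ to both tuples if necessary, we may assume that $1$ occurs among the $b_j$. Call a triple $(\sigma,v,v')$ with all the above properties a \emph{match}. The inverse $(\sigma^{-1},v',v)$ of a match is a match.

Next we show that a match induces an isomorphism
\begin{equation}\label{eqn: partial isomorphism}
\M\langle k_0,v\rangle\longrightarrow\M'\langle\sigma(k_0),v'\rangle.
\end{equation}
By unique tensor factorization, distinct formal words give distinct objects on both sides. So replacing $b_j$ by $b_j'$ is a bijection on words that preserves sorts. On vectors and matrices we apply $\sigma$ to the coordinates. Consider two words, and let $P(Z)$ and $Q(Z)$ be the corresponding Kronecker products of the matrices $Z_j$. A matrix $\Phi$ defines a morphism between these words exactly when the entries of $\Phi P(Z)-Q(Z)\Phi$ lie in $\I(v)$. Since $\sigma$ maps $\I(v)\cap k_0[Z]$ onto $\I(v')\cap\sigma(k_0)[Z]$, we obtain a bijection on morphisms, and hence on the points of their graphs. In coordinates, all symbols of $\LL$ are given by the same linear algebra on both sides. So (\ref{eqn: partial isomorphism}) is an isomorphism.

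It remains to see that the isomorphisms (\ref{eqn: partial isomorphism}) form a back-and-forth system, since they are then elementary. By symmetry it suffices to go forth. Given $a\in\M$, choose frames $w$ of distinct new objects and a finitely generated subfield $k_1\supseteq k_0$ such that $a\in\M\langle k_1,(v,w)\rangle$ and $H(v,w)$ is defined over $k_1$. As $k'$ is $\omega$-saturated, $\sigma$ extends to a partial elementary map $\sigma_1\colon k_1\to k'$.

By axioms (1) and (2), the group $H(v,w)$ is smooth. So $B=\sigma_1H(v,w)$ is a smooth closed subgroup over $k'$, and its first projection is $\sigma H(v)=H(v')$. Proposition~\ref{prop: embedding problems} yields a $\tau$ with $H(\rho_{v'},\tau)=B$. The shape of $B$ forces $\tau$ to be block diagonal, and its blocks are given by a tuple $w'$ of frames. Then $(\sigma_1,(v,w),(v',w'))$ is a match. The isomorphism it induces extends (\ref{eqn: partial isomorphism}) and is defined at $a$.
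\end{proof}

\begin{cor}\label{cor: types}
Let $\M$ and $\M'$ be models of $\FREE$ with fields $k$ and $k'$.
\begin{enumerate}
\item If $k\equiv k'$, then $\M\equiv\M'$.
\item Every subset of $k^n$ that is definable with parameters in $\M$ is definable with parameters in the field $k$.
\item Two objects $b,b'\in B_{(1,n)}$ of $\M$ have the same type over $k$ if and only if some linear isomorphism $\omega(b)\to\omega(b')$ identifies the images of $G(\M)$ in the two general linear groups.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), take $v$ empty and $k_0$ the prime field. For (ii), choose $k_0$ and $v$ so that the parameters lie in $\M\langle k_0,v\rangle$ and $H(v)$ is defined over $k_0$. Apply the theorem with $v'=v$ in an elementary extension. It shows that the type of a tuple of field elements over $k_0$ and $v$ is determined by its field type over $k_0$, and the claim follows by compactness. In (iii), the forward implication is \cite[Theorem 4.11]{PW}. For the converse, choose frames that correspond under the isomorphism and take $\sigma$ to be the identity.
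\end{proof}

\subsection{Sentences}

\begin{theo}\label{theo: main}
There is an algorithm that, given an $\LL$-sentence $\varphi$, produces a sentence $\varphi^*$ in the language of rings and an integer $r_0$ such that
\[
\Gamma_k(X)\models\varphi\quad\Longleftrightarrow\quad k\models\varphi^*
\]
for every perfect field $k$ and every set $X$ with $|X|\geq r_0$. For infinite $X$, the theory of $\Gamma_k(X)$ is axiomatized by $\FREE\cup\Th(k)$, and it is decidable if and only if $\Th(k)$ is decidable.
\end{theo}
\begin{proof}
By Corollary~\ref{cor: types}(i) and compactness, $\varphi$ is equivalent modulo $\FREE$ to a sentence about the field. Enumerate the proofs from $\FREE$ until a proof of some equivalence $\varphi\leftrightarrow\varphi^*$ of this kind appears. It uses finitely many instances of axiom (3). Let $r_0$ bound the numbers $D(n+m,d)$ for these instances. By Proposition~\ref{prop: free groups are models}, all axioms used in the proof hold for $\Gamma_k(X)$ when $k$ is perfect and $|X|\geq r_0$. The second statement follows from the same proposition and the equivalence just found.
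\end{proof}

Over $\C$, for example, each sentence therefore holds for the representations of $F_r$ for all large $r$, or fails for all large $r$. The threshold must depend on the sentence, because $F_r$ has exactly $2^r$ characters of order at most two.

\subsection{Stability and saturation}

\begin{theo}\label{theo: stable}
Let $\M$ be a model of $\FREE$ with field $k$, and let $\lambda$ be an infinite cardinal. Then $\Th(\M)$ is $\lambda$-stable if and only if $\Th(k)$ is $\lambda$-stable. In particular, a free proalgebraic group of infinite rank over an algebraically closed field has an $\omega$-stable theory.
\end{theo}
\begin{proof}
One direction is clear. Assume that $\Th(k)$ is $\lambda$-stable. We may assume $|\M|\leq\lambda$, and we count the types over $\M$ realized in an elementary extension $\M^*$ with field $k^*$. Let $(v_i)_{i\in I}$ contain one frame for each tensor irreducible object of $\M$. Then $\M$ lies in the definable closure of $k$ and the $v_i$.

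Every element of $\M^*$ is definable over $\M$ and a tuple $(c,w)$, where $c$ is a finite tuple from $k^*$ and $w$ is a tuple of frames of distinct objects outside $\M$. There are at most $\lambda$ formulas over $\M$, so it suffices to count the types of such tuples.

Apply Lemma~\ref{lemma: fibre product} to $G(\M^*)$, the $\rho_{v_i}$ and $\rho_w$, to obtain $J_0$. Enlarge $c$ so that it contains the coefficients of a finite generating set of $\I(v_{J_0},w)$. We attach the following data to $(c,w)$:
\begin{itemize}
\item the set $J_0$ and the dimensions of the frames in $w$;
\item the monomials in the chosen generators, and the positions of their coefficients in $c$;
\item the type of $c$ over $k$ in the field $k^*$.
\end{itemize}
There are at most $\lambda$ possibilities for these data.

Suppose that $(c',w')$ has the same data. The map fixing $k$ and sending $c$ to $c'$ is elementary for the field $k^*$. It extends to a partial elementary map $\sigma$ on the perfect closure of $k(c)$, which lies in the definable closure of $k(c)$. We have $\sigma H(v_{J_0},w)=H(v_{J_0},w')$. By Corollary~\ref{cor: base change}, each $H(v_J)$ is defined over $k$ and hence fixed by $\sigma$. So Lemma~\ref{lemma: fibre product} gives $\sigma H(v_J,w)=H(v_J,w')$ for all finite $J\supseteq J_0$. By Theorem~\ref{theo: types}, $(c,w)$ and $(c',w')$ have the same type over $k$ and $v_J$ for each such $J$. Thus they have the same type over $\M$.
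\end{proof}

\begin{theo}\label{theo: saturated}
Let $\M$ be a model of $\FREE$ whose field $k$ has characteristic zero. Then $\M$ is saturated if and only if $k$ is saturated and $G(\M)$ is free of rank $|k|$.
\end{theo}
\begin{proof}
Assume that $k$ is saturated and $G(\M)=\Gamma_k(X)$ with $|X|=|k|=\kappa$. Then $|\M|=\kappa$. A subset of $\M$ of size less than $\kappa$ is definable over a subfield $k_0$ and a family $(v_i)_{i\in I}$ of frames of distinct objects, where $|I|<\kappa$ and $k_0$ has fewer than $\kappa$ generators. We may arrange that $H(v_J)$ is defined over $k_0$ for all finite $J\subseteq I$.

As in the previous proof, it suffices to realize in $\M$ the type over $k_0$ and the $v_i$ of a tuple $(c,w)$ from an elementary extension. Here $c$ consists of field elements, and $w$ consists of frames of distinct objects other than those of the $v_i$. Choose $J_0$ by Lemma~\ref{lemma: fibre product} and enlarge $c$ so that $H(v_{J_0},w)$ is defined over $k_0(c)$. Since $k$ is saturated, there is a partial elementary map $\sigma\colon k_0(c)\to k$ over $k_0$. Put $B=\sigma H(v_{J_0},w)$ and let $N$ be the kernel of $B\to H(v_{J_0})$. Group schemes are reduced in characteristic zero, so for finite $J\supseteq J_0$ we have
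\begin{equation}\label{eqn: fibre product}
\sigma H(v_J,w)=H(v_J)\times_{H(v_{J_0})}B.
\end{equation}

Let $Y$ be the set of $x\in X$ with $\rho_{v_i}(x)\neq1$ for some $i\in I$. Then $|Y|<\kappa$, so $X\smallsetminus Y$ is infinite. The group $N(\kb)$ has a finitely generated Zariski dense subgroup (\cite[Lemma 5.13]{vdPS}). Define a morphism $\tau$ on $\Gamma_k(X)$ as follows. For the finitely many $x$ with $\rho_{v_{J_0}}(x)\neq1$, choose $\tau(x)$ so that $(\rho_{v_{J_0}}(x),\tau(x))\in B(\kb)$. For finitely many $x\notin Y$, let the pairs $(1,\tau(x))$ be generators of a dense subgroup of $N(\kb)$. For all other $x$ put $\tau(x)=1$.

Then $H(\rho_{v_J},\tau)$ lies in the right side of (\ref{eqn: fibre product}), maps onto $H(v_J)$ and contains the kernel of that projection. So it equals $\sigma H(v_J,w)$. Let $w'$ be a tuple of frames for the blocks of $\tau$. By Theorem~\ref{theo: types}, the tuple $(\sigma(c),w')$ realizes the given type.

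Conversely, let $\M$ be saturated of cardinality $\kappa$. Then the infinite field $k$ is saturated of cardinality $\kappa$. The model attached to $\Gamma_k(X)$ with $|X|=\kappa$ is saturated by the first part, and it is elementarily equivalent to $\M$ by Corollary~\ref{cor: types}(i). So it is isomorphic to $\M$. Hence $G(\M)$ is the base change of $\Gamma_k(X)$ along an automorphism of $k$, which is again free on $X$.
\end{proof}

The characteristic matters here. Over a perfect field of characteristic $p$, a free group has no quotient $\Ga$, because finitely generated subgroups of $\Ga(\kb)$ are finite. By Proposition~\ref{prop: embedding problems} its model is not even $\omega$-saturated.

Combining the last two theorems gives a freeness criterion. We write $\cc=2^{\aleph_0}$.

\begin{cor}\label{cor: ultraproducts}
Let $\M$ be a nonprincipal ultraproduct of models $\M_i$, $i\in\mathbb{N}$, of $\PROALG$ of cardinality at most $\cc$. Assume that $\M\models\FREE$ and that its field $k$ is algebraically closed of characteristic zero. Then $k\simeq\C$ and $G(\M)$ is free of rank $\cc$.
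\end{cor}
\begin{proof}
As $|\M|\leq\cc$, it suffices by Theorem~\ref{theo: saturated} to show that $\M$ is $\cc$-saturated. This follows from $\omega$-stability by an argument of Shelah (\cite[Chapter VI]{She90}), which we recall. Extend a type over a set $A$ with $|A|<\cc$ to a type $q$ over $\M$. We may assume that $q$ is not realized in $\M$. It does not fork over some countable elementary substructure. Since $\M$ is $\aleph_1$-saturated, it contains a Morley sequence $(a_j)_{j\in\mathbb{N}}$ for $q$ over that substructure. This is an infinite indiscernible set with average type $q$.

Represent $a_j$ by a sequence $(a_j(i))_i$ and enumerate the parameter free formulas in variables of the sort of $q$. Let $n(i)$ be the largest $n\leq i$ such that $a_0(i),\dots,a_n(i)$ are distinct and the first $n$ formulas have the same truth values on tuples of distinct elements among them as on tuples of distinct $a_j$. Then $n(i)$ tends to infinity along the ultrafilter. So the ultraproduct $S$ of the sets $\{a_0(i),\dots,a_{n(i)}(i)\}$ is an indiscernible set of cardinality $\cc$ containing the $a_j$. By stability, each formula in $q$ fails for only finitely many elements of $S$. Hence some element of $S$ realizes the restriction of $q$ to $A$.
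\end{proof}

\section{Differential fields}

In this section $(K,\de)$ is a differential field of characteristic zero whose field of constants $k$ is algebraically closed. The category $\Diff_K$ of finite dimensional differential modules over $K$ is neutral tannakian over $k$ (\cite{vdPS}), and any two of its fibre functors over $k$ are isomorphic (\cite[Cor. 1.2]{Wib22}). The associated proalgebraic group $G_K$ is the \emph{absolute differential Galois group} of $K$. We first apply our results to function fields and then compare $\Th(G_K)$ with $\Th(K)$.

\subsection{Function fields}

We call $K$ a \emph{function field} if it is finitely generated of transcendence degree one over its constants. Then $G_K$ is free of rank $|K|$. This is Matzat's conjecture, proved for $\C(x)$ in \cite{BHHW} and in general in \cite{FW}. We also use the theorem of Harbater and Pop (\cite{Har}, \cite{Pop}) that the absolute Galois group $\Gal(\Fp(t))$ is a free profinite group of countably infinite rank. We regard it as a proalgebraic group over $\Fp$, so it is $\Gamma_{\Fp}(\mathbb{N})$.

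\begin{cor}\label{cor: transfer}
The theory of $G_{\C(x)}$ is decidable and $\omega$-stable, and the model attached to $G_{\C(x)}$ is saturated. For an $\LL$-sentence $\varphi$ the following are equivalent:
\begin{enumerate}
\item $\varphi$ holds for $G_{\C(x)}$.
\item $\varphi$ holds for $G_K$ for every function field $K$.
\item $\varphi$ holds for the complex representations of $F_r$ for all large $r$.
\item $\varphi$ holds for $\Gal(\Fp(t))$ for all but finitely many primes $p$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement follows from Theorems~\ref{theo: main}, \ref{theo: stable} and~\ref{theo: saturated}. By Theorem~\ref{theo: main}, each of (i), (ii) and (iii) says that $\varphi^*$ holds in algebraically closed fields of characteristic zero. Statement (iv) says that $\varphi^*$ holds in $\Fp$ for almost all $p$, which is equivalent by the Lefschetz principle.
\end{proof}

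By contrast, the differential field $\C(x)$ is undecidable: the constants $c$ for which $x\de(y)=cy$ has a nonzero solution are exactly the integers.

By the \emph{ultraproduct} of categories of representations we mean the category whose objects are the sequences of representations of bounded dimension, and whose spaces of morphisms are the ultraproducts of the spaces of morphisms. Up to equivalence, it is the category of the ultraproduct of the corresponding models.

\begin{cor}\label{cor: equivalence}
Let $\U$ be a nonprincipal ultrafilter on the set of primes and identify $\prod_\U\Fp$ with $\C$. Then there is a $\C$-linear tensor equivalence
\[
\Diff_{\C(x)}\ \simeq\ \prod\nolimits_{\U}\Rep_{\Fp}\big(\Gal(\Fp(t))\big).
\]
The same holds for any nonprincipal ultraproduct of the categories $\Rep_\C(F_r)$, $r\in\mathbb{N}$.
\end{cor}
\begin{proof}
In both cases the ultraproduct of the models satisfies $\FREE$, by Proposition~\ref{prop: free groups are models} and {\L}o\'s's theorem. By Corollary~\ref{cor: ultraproducts} its group is free of rank $\cc$ over $\C$, and so it is isomorphic to $G_{\C(x)}$.
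\end{proof}

\subsection{From the field to the group}

\begin{lemma}\label{lemma: ultraproduct of fields}
Let $K$ be an ultraproduct of differential fields $K_i$, and let $\M_i$ be the model attached to $G_{K_i}$. Then the corresponding ultraproduct $\M$ of the $\M_i$ is the model attached to $G_K$.
\end{lemma}
\begin{proof}
The field of $\M$ is the ultraproduct of the fields of constants $k_i$, which is the field of constants $k$ of $K$. Choose $k_i$-linear tensor equivalences $F_i\colon C(\M_i)\to\Diff_{K_i}$. They preserve dimensions. A nonzero object $b$ of $C(\M)$ is represented by objects $b_i$ of a fixed dimension $n$. So the ultraproduct $F(b)$ of the $F_i(b_i)$ is an $n$-dimensional differential module over $K$. Taking ultraproducts of the morphisms and of the tensor constraints makes $F$ a $k$-linear tensor functor.

A differential module is given by a matrix, and a morphism is given by a matrix that satisfies a differential equation. So {\L}o\'s's theorem shows that $F$ is essentially surjective and fully faithful. Hence $G(\M)$ is the group of a fibre functor on $\Diff_K$, and $G(\M)\simeq G_K$.
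\end{proof}

\begin{theo}\label{theo: translation}
For every $\LL$-sentence $\varphi$ there is a sentence $\varphi^\de$ in the language of differential rings such that $G_K\models\varphi$ if and only if $K\models\varphi^\de$, for all $K$ as above. In particular, $K\equiv L$ implies $G_K\equiv G_L$, and the differential fields with $G_K\models\FREE$ form an elementary class.
\end{theo}
\begin{proof}
By Lemma~\ref{lemma: ultraproduct of fields}, the class of all $K$ with $G_K\models\varphi$ and the class of all $K$ with $G_K\models\neg\varphi$ are both closed under ultraproducts and isomorphisms. Elementarily equivalent structures have isomorphic ultrapowers (\cite{She71}), so both classes are closed under elementary equivalence. Hence both are elementary. They are disjoint, so by compactness a single sentence separates them.
\end{proof}

The fields in the next corollary have infinite transcendence degree over their constants.

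\begin{cor}\label{cor: nonstandard}
Let $K$ be a nonprincipal ultraproduct of function fields $K_i$, $i\in\mathbb{N}$, of cardinality at most $\cc$. Then $G_K$ is free of rank $|K|=\cc$.
\end{cor}
\begin{proof}
Each $G_{K_i}$ satisfies $\FREE$, and its model has cardinality at most $\cc$. Now apply Lemma~\ref{lemma: ultraproduct of fields} and Corollary~\ref{cor: ultraproducts}.
\end{proof}

\subsection{From the group to the field}

One might now hope for a tame theory of differential fields with $G_K\models\FREE$, analogous to the theory of $\omega$-free pseudo algebraically closed fields. The final theorem rules this out.

\begin{theo}\label{theo: dividing lines}
Let $K$ be a differential field of characteristic zero with algebraically closed constants.
\begin{enumerate}
\item If $\Th(K)$ does not have the strict order property, then $K$ is algebraically closed. So $G_K$ is connected.
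\item If $\Th(K)$ is $\mathrm{NTP}_2$ and $\de\neq0$, then every inhomogeneous linear differential system over $K$ has a solution in $K$. So $G_K$ is linearly reductive.
\end{enumerate}
\end{theo}
\begin{proof}
For (i), let $L$ be a finite extension of $K$. The differential field $L$ is interpretable in $K$, so it does not have the strict order property, and its field of constants is $k$. Let $\Lambda=\{\de(y)/y\mid y\in L^\times\}$. This is an additive subgroup of $L$, and the sets $a\Lambda$ with $a\in L$ are uniformly definable. If $n\Lambda\neq\Lambda$ for some $n\geq1$, then $\Lambda\supset n\Lambda\supset n^2\Lambda\supset\cdots$ is strictly decreasing, which is impossible. So for every $y\in L^\times$ there is a $z\in L^\times$ with $\de(y)/y=n\de(z)/z$. Then $y/z^n\in k$, and so $y$ is an $n$-th power in $L$.

We finish as in \cite{Mac}. If $K$ had a nontrivial finite Galois extension, it would be cyclic of prime degree over some intermediate field $L$. As $k$ contains all roots of unity, it would be a Kummer extension of $L$. This contradicts the divisibility of $L^\times$. So $K$ is algebraically closed, and $G_K$ has no nontrivial finite quotient.

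For (ii), suppose that $(V,\partial)$ is a differential module with $\partial V\neq V$. The quotient $V/\partial V$ is a nonzero $k$-vector space, so there are pairwise incongruent elements $c_j\in V$, $j\in\mathbb{N}$. Fix $r\geq1$. Since $\de\neq0$, the module $V^r$ has a cyclic vector $e=(e_1,\dots,e_r)$ (\cite[Prop. 2.9]{vdPS}). Thus every element of $V^r$ has the form $\sum_\ell s_\ell\partial^\ell e$ with $s_\ell\in K$. By the Leibniz rule,
\[
\sum\nolimits_\ell s_\ell\,\partial^\ell e\ \equiv\ \Big(\sum\nolimits_\ell(-\de)^\ell(s_\ell)\Big)e\pmod{\partial V^r}.
\]
So the map $K\to(V/\partial V)^r$, $t\mapsto(te_1,\dots,te_r)$, is surjective.

Let $\psi(t;y,z)$ be the formula $ty-z\in\partial V$, written in a basis of $V$. For each $i\leq r$, the formulas $\psi(t;e_i,c_j)$ with $j\in\mathbb{N}$ are pairwise inconsistent. By surjectivity, any choice of one such formula for each $i$ is consistent. As $r$ is arbitrary, $\psi$ has $\mathrm{TP}_2$, a contradiction. So $\partial$ is surjective on every differential module, which is the first claim. The group of extensions of $V_1$ by $V_2$ is the cokernel of $\partial$ on $V_1^\vee\otimes V_2$, so $\Diff_K$ is semisimple.
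\end{proof}

\begin{cor}
If $\Th(K)$ is simple, then $G_K$ is connected and linearly reductive. If $G_K\models\FREE$, then $\Th(G_K)$ is decidable and $\omega$-stable, but $\Th(K)$ has the strict order property and $\mathrm{TP}_2$.
\end{cor}
\begin{proof}
If $\de=0$, then $K=k$ and $G_K$ is trivial. So the first claim follows from Theorem~\ref{theo: dividing lines}, as simple theories have neither the strict order property nor $\mathrm{TP}_2$. Assume $G_K\models\FREE$. Its theory is that of $G_{\C(x)}$, by Corollary~\ref{cor: types}(i). Apply axiom (3) with trivial $\rho$ and with $B=1\times\{\pm1\}$, and then with $B=1\times\Ga$, where $\Ga\subseteq\Gl_2$. This gives nontrivial morphisms from $G_K$ to $\{\pm1\}$ and to $\Ga$. So $G_K$ is neither connected nor linearly reductive, and Theorem~\ref{theo: dividing lines} applies.
\end{proof}

\end{document}
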